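\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Go}{{\mathbb G}_{\omega}}
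\newcommand{\Null}{{\rm Null}_{\omega}}
\newcommand{\spo}{\mathfrak{sp}_{\omega}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ev}{ev}

\title[Recognizing symplectic Grassmannians]{Recognizing symplectic Grassmannians through the tautological bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang and Li determined the germ of a general minimal rational curve on a projective manifold whose variety of minimal rational tangents is that of a symplectic or an odd-symplectic Grassmannian: it is the germ of a general line on a presymplectic Grassmannian. We give a short proof that uses neither Tanaka prolongation nor Cartan connections and treats presymplectic forms of all ranks at once. Near the curve we construct a vector bundle whose sections define the required map to a Grassmannian. The characterization of these varieties among Fano manifolds of Picard number 1 follows without the Cartan--Fubini extension theorem.
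\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\sK$ be a family of minimal rational curves on a uniruled projective manifold $X$. The tangent directions of its members at a general point $x$ sweep out a projective variety $\sC_x\subset \BP T_xX$, the variety of minimal rational tangents (VMRT). The program of Hwang and Mok, surveyed in \cite{Hw}, is to read the geometry of $X$ from $\sC_x$. It leads to the following question.

\begin{question}\label{q.1}
Suppose that $\sC_x$ is projectively equivalent to the VMRT of a known manifold $S$. What can the germ of $X$ along a general member of $\sK$ be?
\end{question}

If $S=G/P$ is associated to a long root, the work of Mok \cite{Mo} and Hong--Hwang \cite{HH} shows that it is the germ of a line in $S$. Symplectic Grassmannians allow more possibilities. For a nonzero alternating form $\omega$ on a vector space $V$, the \emph{presymplectic Grassmannian} $\Go(m,V)\subset\Gr(m,V)$ is the variety of isotropic subspaces of dimension $m$. It is called \emph{symplectic} if the null space $\Null$ of $\omega$ is zero, and \emph{odd-symplectic} if $\dim \Null=1$. The VMRT does not detect the rank of $\omega$. Hwang and Li proved that this is the only ambiguity (\cite{HL}, Theorems 1.5 and 1.6).

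\begin{theorem}\label{t.main}
Let $X$ be a uniruled projective manifold and $\sK$ a family of minimal rational curves on $X$. Suppose that, for general $x\in X$, the variety $\sC_x\subset\BP T_xX$ is projectively equivalent to the VMRT of lines at a general point of a symplectic or odd-symplectic Grassmannian $S$. Then a general member of $\sK$ has a Euclidean neighborhood which maps biholomorphically onto an open subset of a presymplectic Grassmannian, the curve being sent to a general line.
\end{theorem}

\begin{theorem}\label{t.recog}
If, in Theorem \ref{t.main}, the manifold $X$ is Fano of Picard number 1, then $X\cong S$.
\end{theorem}

As explained in \cite{HL}, Theorem \ref{t.recog} and Proposition 3.5.2 of \cite{HM05} give the rigidity of $S$ under smooth projective deformation.

The proof in \cite{HL} first extends the geometric structure defined by the VMRT along a whole curve, by a degeneration argument with projective connections. This structure is not a parabolic geometry. The authors therefore generalize Tanaka's construction of Cartan connections, compute the prolongations of two families of graded Lie algebras, and check a vanishing condition at each stage of the construction. The two families correspond to whether or not a certain distribution is integrable.

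Our purpose is to prove the two theorems without these tools. We construct the pull-back $\sU$ of the dual tautological bundle and recover $V$ as $H^0(\sU)^*$. There are three steps.

\begin{itemize}
\item[(I)] Along a minimal rational curve, the jets of the VMRT at general points lie in one orbit of a unipotent group. Such an orbit is closed, so the VMRT cannot degenerate.
\item[(II)] Near the curve, $TX$ is a subbundle of a tensor product $\sU\otimes\sF$, as it would be on a submanifold of a Grassmannian. Locally, $\sU$ and $\sF$ have connections for which this inclusion is torsion-free. The connections need not preserve $TX$, and this freedom absorbs the tensor responsible for the case distinction in \cite{HL}.
\item[(III)] Consider the 1-jets of $\sU$ which extend to a section over each nearby minimal rational curve through their base point. By (II) they form a vector bundle, and it has a flat connection. Its parallel sections give $V^*$, and a natural map $\sF\to\sU$ gives $\omega$.
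\end{itemize}

Beyond textbook material, these steps use only the basic deformation theory of rational curves and the Kostant--Rosenlicht theorem on unipotent orbits.

Several ideas come from earlier work. The plan of extending a structure along a curve and killing its curvature on rational curves is that of \cite{HM97} and \cite{Mo}. The constancy of the second fundamental form, used in (I), is due to Mok \cite{Mo}. Step (I) also uses that the VMRT is locally the graph of its second fundamental form, an instance of the Euler symmetry of \cite{FH}. The bundle $\sU$ and its splitting type appear in Section 7 of \cite{HL}, and Lemma \ref{l.vanish} is a version, in terms of weights, of the vanishing arguments in Section 5 there. The bundle in (III) is modeled on Penrose's local twistor bundle, in the form given by Bailey and Eastwood \cite{BE}. Our deduction of Theorem \ref{t.recog} follows the outline in \cite{HL}, with a monodromy argument in place of the extension theorem of \cite{HM01}. No result of \cite{HL} is assumed.

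We know of no proof of Theorem \ref{t.main} other than the original one. Occhetta, Sol\'a Conde and Watanabe \cite{OSW} characterize symplectic Grassmannians under a hypothesis at every point of $X$. Hwang and Neusser \cite{HN} give a local approach to the long root case. The method of \cite{HL24}, pursued in \cite{Liu}, looks for a torsion-free connection preserving the VMRT. No such connection exists on a symplectic Grassmannian that is neither Lagrangian nor a projective space, because there the VMRT determines a non-integrable distribution.

Sections \ref{s.Z} and \ref{s.pre} describe the models. Section \ref{s.flat} carries out (II) and (III) on an arbitrary complex manifold. Minimal rational curves enter in Section \ref{s.proof}, where the two theorems are proved.

\bigskip
\noindent{\bf Conventions}

\noindent 1. Manifolds, bundles, sections and connections are holomorphic. The topology is the Euclidean one unless we say otherwise.

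\noindent 2. $\BP V$ is the space of lines in $V$. Modules over algebraic groups are rational and finite-dimensional.

\noindent 3. For vector bundles $\sE,\sA$ on $M$, we write $\Hom(\sE,\sA)=H^0(M,\sE^*\otimes\sA)$.

\section{Geometry of the model VMRT}\label{s.Z}

\subsection{Basic properties}

\begin{definition}\label{d.Z}
Fix vector spaces $U$ and $Q$ of dimensions $m\ge2$ and $n\ge0$. Put $F=U\oplus Q$ and $p=m+n-1$, and let $\pi:F\to U$ be the projection.
\begin{itemize}
\item[(1)] Let $P\subset\GL(F)$ be the stabilizer of $Q$. This connected group acts on $U=F/Q$. It contains $\GL(U)$, acting trivially on $Q$.
\item[(2)] Put $W=\Sym^2F/\Sym^2Q$, and write $fv\in W$ for the product of $f,v\in F$. Define a $P$-linear map
$$\theta:W\to U\otimes F,\qquad \theta(f^2)=\pi f\otimes f.$$
It identifies $W$ with $\Sym^2U\oplus(U\otimes Q)$, which is the kernel of the map $U\otimes F\to\wedge^2U$, $u\otimes f\mapsto u\wedge\pi f$.
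\item[(3)] Let $Z\subset\BP W$ be the variety of tensors of rank one in $\theta(W)$. Thus
$$Z=\{[u\otimes f]:\ \pi f\in\C u\}\subset\BP U\times\BP F$$
is the blowup of $\BP F$ along $\BP Q$, and $\dim Z=p$. The complement of the exceptional divisor is $Z^o=\{[f^2]: f\in F\setminus Q\}$.
\item[(4)] We regard $F^*$ as a $P$-submodule of $\Hom(W,U)$, letting $\phi\in F^*$ act by $f^2\mapsto\phi(f)\,\pi f$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l.Z}\leavevmode
\begin{itemize}
\item[(1)] For $f\in F\setminus Q$, multiplication by $f$ maps $F$ isomorphically onto the affine tangent space of $Z$ at $[f^2]$.
\item[(2)] The stabilizer $G\subset\GL(W)$ of $Z$ is $P/\{\pm1\}$. In particular, $Z^o$ is a $G$-orbit.
\item[(3)] If $\varphi\in\Hom(W,U)$ satisfies $\varphi(f^2)\in\C\pi f$ for all $f$ in a nonempty open subset of $F$, then $\varphi\in F^*$.
\item[(4)] The following $P$-linear map is injective:
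$$\delta:\Hom(W,F^*)\to\Hom(\wedge^2W,U),\qquad (\delta\psi)(\xi,\eta)=\psi_\xi(\eta)-\psi_\eta(\xi).$$
\end{itemize}
\end{lemma}

\begin{proof}
(1) The affine tangent space is $fF$. If $\pi f\otimes v+\pi v\otimes f=0$ and $\pi f\ne0$, then $v$ is a multiple of $f$, and substituting gives $v=0$.

(2) If $n\geq1$, the two extremal contractions of $Z$ are its projections to $\BP U$ and $\BP F$, and only the second is birational. If $n=0$, then $Z=\BP F$. So every automorphism of $Z$ comes from $P$. Since $Z$ is irreducible and spans $\BP W$, an element of $\GL(W)$ fixing $Z$ pointwise is a scalar, and scalars come from $P$. Hence $P\to G$ is onto. Its kernel is $\{\pm1\}$ because $f^2$ determines $f\in F\setminus Q$ up to sign.

(3) The polynomial $\varphi(f^2)\wedge\pi f$ vanishes identically. Let $u_i$ and $\varphi_i$ be the components of $\pi f$ and $\varphi(f^2)$ in a basis of $U$, so that $u_j\varphi_i=u_i\varphi_j$. As $m\ge2$, we have $\varphi_1=\phi u_1$ for a linear form $\phi$. Then $\varphi_j=\phi u_j$ for all $j$.

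(4) If $\delta\psi=0$, then $\psi_{f^2}(v)\,\pi v=\psi_{v^2}(f)\,\pi f$ for all $f,v\in F$. For general $f,v$ the vectors $\pi f,\pi v$ are independent, so $\psi_{f^2}(v)=0$. Thus $\psi=0$.
\end{proof}

\subsection{A rigidity property of jets}

\begin{notation}\label{n.lambda}
Write $U=\C e\oplus U'$ and $F'=U'\oplus Q$. Let $\lambda:\C^*\to\GL(U)\subset P$ act with weight $1$ on $e$ and weight $0$ on $F'$. For a $P$-module $A$, let $A_i$ be its subspace of $\lambda$-weight $i$. For example,
$$W_2=\C e^2,\qquad W_1=eF',\qquad W_0=\Sym^2F'/\Sym^2Q.$$
\end{notation}

Put $z=[e^2]$. The stabilizers in $\GL(W)$ of the $k$-jets of $(Z,z)$, for $k=1,2,\dots$, form a descending chain of algebraic groups. Their intersection is the isotropy group $G_z$, since $Z$ is irreducible. We can therefore fix $k\ge2$ such that the $k$-jet $j_0$ of $(Z,z)$ has stabilizer $G_z$.

\begin{definition}\label{d.jet}
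A $k$-jet of a $p$-dimensional submanifold of $\BP W$ is a \emph{$Z$-jet} if it lies in the orbit $\GL(W)\cdot j_0$. This orbit is locally closed in the variety of all $k$-jets. The morphism $\GL(W)/G_z\to\GL(W)/G$ assigns to the $Z$-jet $g\cdot j_0$ the translate $gZ$, and the base point of the jet lies in $gZ^o$.
\end{definition}

Let ${\bf J}$ be the variety of $k$-jets at $z$ with affine tangent space $W_2\oplus W_1$. Its points are the jets of the graphs
$$\{[e^2+w+\varphi_2(w)+\dots+\varphi_k(w)]:\ w\in W_1\},$$
where $\varphi_i:W_1\to W_0$ is a homogeneous polynomial of degree $i$. So ${\bf J}$ is an affine space with coordinates $(\varphi_2,\dots,\varphi_k)$. Note that
\begin{equation}\label{e.weight}
\lambda(t)\cdot(\varphi_2,\varphi_3,\dots,\varphi_k)=(\varphi_2,\,t\varphi_3,\,\dots,\,t^{k-2}\varphi_k).
\end{equation}

\begin{proposition}\label{p.rigid}
The $Z$-jets in ${\bf J}$ with a given quadratic term $\varphi_2$ form a closed subset of ${\bf J}$.
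\end{proposition}

\begin{proof}
The stabilizer of the flag $W_2\subset W_2\oplus W_1$ in $\GL(W)$ acts algebraically on ${\bf J}$. It is the product $NL$ of its unipotent radical $N$ and $L=\prod_i\GL(W_i)$. An element of $N$ sends $e^2+w+\varphi_2(w)+O(w^3)$ to a vector whose components in $W_2,W_1,W_0$ are
$$(1+O(w))e^2,\qquad w+O(w^2),\qquad \varphi_2(w)+O(w^3).$$
So $N$ preserves quadratic terms. The formula $(e+v)^2=e^2+2ev+v^2$, for $v\in F'$, shows that $j_0$ has no terms of degree greater than $2$. The same is then true of every jet in $L\cdot j_0$.

The $Z$-jets in ${\bf J}$ form the set $NL\cdot j_0$. Hence those with quadratic term $\varphi_2$, if there are any, form the single orbit $N\cdot(\varphi_2,0,\dots,0)$. By the Kostant--Rosenlicht theorem (\cite{Ro}, Theorem 2), every orbit of a unipotent group on an affine variety is closed.
\end{proof}

\section{Geometry of presymplectic Grassmannians}\label{s.pre}

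\begin{notation}\label{n.Y}
Let $\omega$ be an alternating form on a vector space $V$ of dimension $2m+n$. Put
$$Y=\Go(m,V),\qquad Y^o=\{E\in Y:\ E\cap\Null=0\},$$
and assume that $Y^o\ne\emptyset$. Equivalently, the rank $2r$ of $\omega$ is at least $2m$. This is automatic if $\dim\Null\le1$. Let $\Sp_\omega(V)\subset\GL(V)$ be the stabilizer of $\omega$, with Lie algebra $\spo(V)$.
\end{notation}

The variety $Y$ is the zero locus of the section $E\mapsto\omega|_E$ of a bundle of rank $\binom m2$ on $\Gr(m,V)$. For $E\in Y$, define $\pi_E:V/E\to E^*$ by $v\mapsto\omega(v,\cdot)|_E$. Its image is the annihilator of $E\cap\Null$. Up to sign, the derivative of the section at $E$ is
\begin{equation}\label{e.der}
E^*\otimes V/E\to\wedge^2E^*,\qquad u\otimes f\mapsto u\wedge\pi_Ef,
\end{equation}
and its cokernel is $\wedge^2(E\cap\Null)^*$.

\begin{lemma}\label{l.Y}\leavevmode
\begin{itemize}
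\item[(1)] $Y^o$ is a simply connected manifold, on which the connected group $\Sp_\omega(V)$ acts transitively.
\item[(2)] For $E\in Y^o$, identify the surjection $\pi_E$ with $\pi:F\to U$. Then $T_EY=\theta(W)$, and the tangent directions of the lines on $Y$ through $E$ form $Z$.
\item[(3)] The lines with direction in $Z^o$ at some point of $Y^o$ form one orbit of $\Sp_\omega(V)$. It is open and dense among the lines meeting $Y^o$. Its members are what we call the \emph{general lines} of $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $V=V^\sharp\oplus\Null$. Then $Y^o$ is a vector bundle over the symplectic Grassmannian of $V^\sharp$, with fiber $\Hom(E,\Null)$ at $E$, so it is simply connected. The group
$$\Sp_\omega(V)=\Hom(V^\sharp,\Null)\rtimes(\Sp(V^\sharp)\times\GL(\Null))$$
is connected and can move any subspace meeting $\Null$ trivially into $V^\sharp$. By Witt's theorem, the orbit of such a subspace is determined by its dimension and the rank of $\omega$ on it. This proves (1).

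The tangent space in (2) is the kernel of \eqref{e.der}. Lines on $\Gr(m,V)$ through $E$ correspond to tangent directions of rank one. Such a line lies on $Y$ as soon as it is tangent to $Y$, because $Y$ is cut out of $\Gr(m,V)$ by the linear contraction map $\omega:\wedge^mV\to\wedge^{m-2}V$. This proves (2).

The line with direction $\pi f\otimes f$ consists of the subspaces between $E_-=\ker(\pi f)\subset E$ and $E_+=E+\C f$. The form $\omega|_{E_+}$ has rank $2$ and null space $E_-$. So $E_+$ determines the line and meets $\Null$ trivially. All such $E_+$ lie in one orbit, and $Z^o$ is open and dense in $Z$. This proves (3).
\end{proof}

The next lemma serves the global statement, Theorem \ref{t.recog}.

\begin{lemma}\label{l.normal}
$Y$ is an irreducible normal local complete intersection, $K_Y^{-1}$ is ample, and $Y\setminus Y^o$ has codimension at least $2$. If $\dim\Null\ge2$, then $Y$ is singular.
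\end{lemma}

\begin{proof}
Put $\nu=\dim\Null$ and let $0\le i\le\min(m,\nu)$. A point $E\in Y$ with $\dim(E\cap\Null)=i$ is given by an $i$-dimensional subspace $I\subset\Null$, an isotropic $(m-i)$-dimensional subspace of $V^\sharp$, and a linear map from the latter to $\Null/I$. These points form a stratum of dimension
$$d_i=m(\nu-i)+(m-i)(2r-m+i)-\tbinom{m-i}{2},$$
and $d_i-d_{i+1}=2(r-m)+3i+2\ge2$. So the zero scheme defining $Y$ has dimension $d_0=\dim\Gr(m,V)-\binom m2$. It is therefore a local complete intersection of pure dimension, in which the complement of $Y^o$ has codimension at least $2$. By \eqref{e.der} it is singular exactly on the strata with $i\ge2$. It is normal by Serre's criterion, and $K_Y^{-1}=\sO_Y(m+n+1)$ by adjunction.
\end{proof}

\section{A construction of flat connections}\label{s.flat}

\subsection{Statement of the result}

Let $M$ be a complex manifold with $\dim M=\dim W$. A map $\gamma:\BP^1\to M$ is \emph{standard} if
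$$\gamma^*TM\cong\sO(2)\oplus\sO(1)^{p}\oplus\sO^{\dim M-p-1}.$$
Such a map is an immersion, with $T\BP^1=\sO(2)$. Write $T^+=\sO(2)\oplus\sO(1)^p$. We recall two consequences of $H^1(\gamma^*TM\otimes\sO(-1))=0$ (see \cite{Ko}, Chapter II, and \cite{Hw}, Propositions 1.4 and 2.3).

\begin{itemize}
\item[(D1)] The space of maps $\BP^1\to M$ is smooth at $\gamma$, with tangent space $H^0(\gamma^*TM)$. Nearby maps are standard, and evaluation at any $a\in\BP^1$ is a submersion.
\item[(D2)] The tangent directions at $a$ of the small deformations of $\gamma$ fixing $\gamma(a)$ form the germ of a $p$-dimensional submanifold of $\BP T_{\gamma(a)}M$, with affine tangent space $T^+_a$.
\end{itemize}

\begin{definition}\label{d.adapted}
A \emph{$Z$-structure} on $M$ is a reduction of the frame bundle to $G\subset\GL(W)$. It amounts to a holomorphic family of subvarieties $Z^o_x\subset Z_x\subset\BP T_xM$ equivalent to $Z^o\subset Z\subset\BP W$. A curve $C\subset M$ is \emph{adapted} if it is the image of a standard embedding, and if $C$ and all its small deformations have tangent direction in $Z_x^o$ at each of their points $x$.
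\end{definition}

\begin{theorem}\label{t.local}
Let $C_0$ be an adapted curve in a manifold $M$ with a $Z$-structure. Then there are $(V,\omega)$ as in Notation \ref{n.Y} and an open embedding $h$ of a neighborhood of $C_0$ into $Y^o$ such that $h(C_0)$ is a general line.
\end{theorem}

The proof occupies the rest of this section. By \emph{shrinking} $M$ we mean passing first to a tubular neighborhood of $C_0$, and then to the union of a connected open family of small deformations of $C_0$ inside it. This union is open by (D1). We may thus always assume that $M$ is connected and covered by adapted curves. By (D2), the directions of the adapted curves through any $x\in M$ then fill a nonempty open subset of $Z_x^o$, and the affine tangent space of $Z_x$ at such a direction is $T^+_x$.

\subsection{Tautological bundles and a vanishing result}

\begin{lemma}\label{l.lift}
After shrinking $M$, the $G$-structure lifts to a principal $P$-bundle $\sP$.
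\end{lemma}

\begin{proof}
As $G=P/\{\pm1\}$, the obstruction is a class in $H^2(M,\Z/2)$. A tubular neighborhood retracts to $C_0$, so it suffices to find a lift over $C_0$. Choose an isomorphism $\sO(1)^{\otimes2}\cong TC_0$ and local generators $\ell_a$ of $\sO(1)$. Since $P$ is transitive on $F\setminus Q$, the $G$-structure has local frames over $C_0$ sending $e^2$ to $\ell_a^2$. Their transition functions multiply $e^2$ by $(\ell_b/\ell_a)^2$. Each has a unique lift to $P$ multiplying $e$ by $\ell_b/\ell_a$, and these lifts form a cocycle.
\end{proof}

Let $\sQ,\sF,\sU$ be the bundles associated to $\sP$ and the modules $Q,F,U$. We have
$$0\to\sQ\to\sF\stackrel{\pi}{\to}\sU\to0,\qquad \theta:TM=\Sym^2\sF/\Sym^2\sQ\hookrightarrow\sU\otimes\sF,$$
and $\sF^*\subset T^*M\otimes\sU$. On an adapted curve $C$, the vectors $f$ with $f^2$ spanning $TC$ generate a line subbundle $\sL\subset\sF|_C$. It satisfies $\sL\cap\sQ=0$ and $\sL^{\otimes 2}=TC$, so $\sL\cong\sO(1)$.

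\begin{lemma}\label{l.split}
On an adapted curve $C$, the bundle $\sQ|_C$ is trivial and
$$\sF|_C=\sL\oplus\sO^{m-1}\oplus\sQ|_C,\qquad \sU|_C=\pi\sL\oplus\sO^{m-1}.$$
In other words, $\sP|_C$ is induced from $\sO(1)$ by $\lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.Z} (1), multiplication gives $\sL\otimes\sF|_C\cong T^+$. Hence $\sF|_C/\sL\cong(T^+/TC)\otimes\sL^*$ is trivial. It contains $\sQ|_C$ as a subbundle, and
$$\Sym^2(\sF|_C/\sL)/\Sym^2\sQ|_C=TM|_C/T^+$$
is trivial too. Thus $\deg\sQ|_C=0$. A subbundle of degree zero of a trivial bundle on $\BP^1$ is constant, so $\sF|_C/\sL=\sO^{m-1}\oplus\sQ|_C$ with $\sQ|_C$ trivial. The summand $\sO^{m-1}$ lifts to $\sF|_C$ because $H^1(C,\sL)=0$.
\end{proof}

\begin{definition}
A $P$-module is \emph{negative} if the scalars $\C^*\subset\GL(U)$ act on it with weights $\le0$ and it has no nonzero $\GL(U)$-invariant vector.
\end{definition}

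These scalars have weights $2$ and $1$ on $W=\Sym^2U\oplus(U\otimes Q)$. So they have strictly negative weights on $W^*$, on $\wedge^2W^*$, and on the quotient $\Coker\delta$ of $\Hom(\wedge^2W,U)$. These three modules are therefore negative.

\begin{lemma}\label{l.vanish}
Let $\sA$ be the bundle associated to a negative module $A$, and let $\sE$ be a vector bundle on $M$ that is trivial on every adapted curve. Then $\Hom(\sE,\sA)=0$.
\end{lemma}

\begin{proof}
Put $A^+=\bigoplus_{i\ge0}A_i$. It consists of the vectors $a$ for which $\lambda(t)a$ has a limit as $t\to0$. If $g\in P$ preserves $\C e$, then $\lambda(t)g\lambda(t)^{-1}$ has a limit in $P$, so $gA^+=A^+$. Hence for any $g\in P$, the subspace $gA^+$ depends only on the line $\C ge$.

Let $\varphi\in\Hom(\sE,\sA)$. Fix $x\in M$ and a point of $\sP_x$, which identifies $\sF_x$ with $F$ and $\sA_x$ with $A$. On an adapted curve $C$ through $x$, Lemma \ref{l.split} gives $\sA|_C\cong\bigoplus_iA_i\otimes\sO(i)$, and $\varphi$ maps the trivial bundle $\sE|_C$ into the summands with $i\ge0$. This says that $\varphi(\sE_x)\subset gA^+$ whenever $\sL_x=\C ge$. Varying $C$, we get this inclusion for all $g$ in a nonempty open subset of $P$, and thus for all $g\in P$. So $\varphi(\sE_x)$ lies in the $P$-submodule $B=\bigcap_{g\in P}gA^+$.

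Extend $e$ to a basis of $U$ by a basis of $U'$, and let $(a_1,\dots,a_m)$ be a weight of the diagonal torus of $\GL(U)$ on $B$. From $B\subset A^+$ we get $a_1\ge0$. The weights of $B$ are stable under permutations, so all $a_i\ge0$. On the other hand $\sum a_i\le0$. Thus all weights are zero, $\GL(U)$ acts trivially on $B$, and $B=0$.
\end{proof}

\subsection{Torsion-free pairs of connections}

\begin{definition}
A pair $\nabla$ of connections on $\sU$ and $\sF$, over an open subset of $M$, is \emph{admissible} if
$$(\nabla_{f^2}\pi)(\sF_x)\subset\C\pi f\quad\text{for all $x$ and all } f\in\sF_x.$$
Its \emph{torsion} is the $\sU\otimes\sF$-valued 2-form
$$(\xi,\eta)\mapsto\nabla_\xi\theta(\eta)-\nabla_\eta\theta(\xi)-\theta([\xi,\eta]).$$
\end{definition}

\begin{proposition}\label{p.torsion}
Near every point of $M$ there is an admissible pair with zero torsion.
\end{proposition}

\begin{proof}
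A local trivialization of $\sP$ gives a pair with $\nabla\pi=0$, which is admissible. The other admissible pairs are obtained by adding sections of the bundle associated to the $P$-module
$$H=\{(a,b)\in\Hom(W,\End U\oplus\End F):\ (a_{f^2}\pi-\pi b_{f^2})F\subset\C\pi f\ \text{ for all } f\}.$$
Adding $(a,b)$ changes the torsion by
$$\partial(a,b)(\xi,\eta)=(a_\xi\otimes1+1\otimes b_\xi)\theta(\eta)-(a_\eta\otimes1+1\otimes b_\eta)\theta(\xi).$$
The local torsions thus define a global section of the bundle associated to the cokernel of $\partial:H\to\Hom(\wedge^2W,U\otimes F)$. We must show that this section is zero. By Lemma \ref{l.vanish}, it suffices to check that $\Coker\partial$ is negative.

The scalars of $\GL(U)$ have weights $\le0$ on $\Hom(\wedge^2W,U\otimes F)$, and the part of weight zero is $\Hom(\wedge^2(U\otimes Q),U\otimes U)$. The $\GL(U)$-endomorphisms of $U\otimes U$ are spanned by the identity and the flip. So every $\GL(U)$-invariant of $\Hom(\wedge^2W,U\otimes F)$ is the restriction to $\theta(W)$ of a map
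$$(u\otimes f,\ u'\otimes f')\mapsto c(f,f')\,u'\otimes u-c(f',f)\,u\otimes u',$$
where $c$ is a bilinear form on $Q$, pulled back by the projection $F\to Q$. This map is $\partial(0,b)$, where $b$ is the restriction to $\theta(W)$ of
$$b_{u\otimes f}(f')=c(f,f')\,u\in U\subset F.$$
Since $\pi b_{f^2}(f')=c(f,f')\,\pi f$, we have $(0,b)\in H$. Thus all invariants lie in the image of $\partial$. As $\GL(U)$ is reductive, $\Coker\partial$ has no nonzero invariant.
\end{proof}

\begin{lemma}\label{l.Jacobi}
Let $\nabla$ be a torsion-free admissible pair near $x$, and let $C$ be an adapted curve with $T_xC=\C f^2$. Then $\nabla_{f^2}s\in\C\pi f$ for all $s\in H^0(C,\sU)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.split}, we can write $s=\pi v$ with $v\in H^0(C,\sF)$. We may assume $s(x)\notin\C\pi f$, since $m\geq 2$ and so such sections span $H^0(C,\sU)$.

By (D1), the section $v^2$ of $TM|_C$ is the velocity at $\epsilon=0$ of a deformation $\gamma_\epsilon$ of the inclusion of $C$. Choose a coordinate $t$ on $C$ centered at $x$, with $\partial_t=f^2$ at $x$. As $C$ is adapted, $\partial_t\gamma_\epsilon=f(\epsilon,t)^2$ for a holomorphic family of vectors $f(\epsilon,t)$ in $\sF$ with $f(0,0)=f$. The vanishing of the torsion gives, at $\epsilon=t=0$,
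$$\nabla_t(\pi v\otimes v)=\nabla_\epsilon\big(\pi f(\epsilon,t)\otimes f(\epsilon,t)\big).$$
Project this equation to $(\sU_x/\C\pi f)\otimes(\sF_x/\C f)$. The right side becomes zero by the Leibniz rule. Put $\dot v=\nabla_tv$. Admissibility gives $\nabla_t(\pi v)\equiv\pi\dot v$ modulo $\pi f$, so in the quotient
$$\pi\dot v\otimes v+\pi v\otimes\dot v=0.$$
There $\pi v\ne0$, so $\dot v$ is a multiple of $v$ modulo $f$, and substituting shows that the multiple is zero. Hence $\dot v\in\C f$ and $\nabla_ts\in\C\pi f$.
\end{proof}

\subsection{A flat bundle of 1-jets}

Let $\ev:J^1\sU\to\sU$ be the projection from the bundle of 1-jets of sections of $\sU$. Its kernel is $T^*M\otimes\sU$.

\begin{definition}\label{d.R}
Let $\sR_x\subset (J^1\sU)_x$ be the space of jets whose restriction to each adapted curve $C$ through $x$ is the 1-jet of an element of $H^0(C,\sU)$.
\end{definition}

\begin{proposition}\label{p.R}
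For any torsion-free admissible pair $\nabla$ near $x$,
\begin{equation}\label{e.R}
\sR_x=\{j^1_xs:\ (\nabla s)_x\in\sF_x^*\},
\end{equation}
where $s$ runs over local sections of $\sU$. Consequently the spaces $\sR_x$ form a vector bundle of rank $2m+n$, with an exact sequence
\begin{equation}\label{e.seq}
0\to\sF^*\to\sR\stackrel{\ev}{\longrightarrow}\sU\to0.
\end{equation}
The bundle $\sR$ is trivial on every adapted curve.
\end{proposition}

\begin{proof}
Let $C$ be adapted with $T_xC=\C f^2$. A global section of $\sU|_C\cong\sO(1)\oplus\sO^{m-1}$ is determined by its 1-jet at $x$, so these jets form a subspace of dimension $m+1$ in $J^1(\sU|_C)_x$. The condition $\nabla_{f^2}s\in\C\pi f$ also defines a subspace of dimension $m+1$. By Lemma \ref{l.Jacobi} the two coincide. Varying $C$ and applying Lemma \ref{l.Z} (3), we obtain \eqref{e.R}.

Restricting jets to $C$ gives a bundle map $\sR|_C\to H^0(C,\sU)\otimes\sO_C$. Its kernel is the annihilator $(\sF|_C/\sL)^*\subset\sF^*|_C$ of $\sL$, which is trivial of rank $m+n-1$. Comparing ranks, we see that the map is onto. An extension of trivial bundles on $\BP^1$ is trivial.
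\end{proof}

By \eqref{e.R}, the bundle $\sR$ is unaffected by shrinking $M$. For a local section $r$ of $\sR$, the Spencer operator is
$$Dr=j^1(\ev r)-r,$$
a local section of $T^*M\otimes\sU$. If $r$ is a section of $\sF^*$, then $Dr=-r$.

\begin{proposition}\label{p.flat}
Over each open subset of $M$, the bundle $\sR$ has a unique connection $\BD$ such that $\ev\circ\,\BD=D$ and the curvature $K$ satisfies $\ev\circ\, K=0$. This connection is flat.
\end{proposition}

\begin{proof}
Locally, \eqref{e.R} splits $\sR$ as $\sU\oplus\sF^*$, and $D(s,\phi)=\nabla s-\phi$. So $\BD(s,\phi)=(\nabla s-\phi,\nabla\phi)$ is a local connection with $\ev\circ\,\BD=D$. The others are $\BD+\alpha$, for bundle maps $\alpha:\sR\to T^*M\otimes\sF^*$. For any of them,
$$\ev(K(\xi,\eta)r)=D_\xi\BD_\eta r-D_\eta\BD_\xi r-D_{[\xi,\eta]}r.$$
Since $D=-1$ on $\sF^*$, adding $\alpha$ changes $\ev(Kr)$ by $\delta(\alpha r)$. So $\ev\circ\, K$ defines a global homomorphism from $\sR$ to the bundle associated to $\Coker\delta$. It vanishes by Lemma \ref{l.vanish}. As $\delta$ is injective, exactly one $\alpha$ achieves $\ev\circ\, K=0$. By uniqueness, the resulting local connections glue over $M$. The curvature then belongs to $\Hom(\sR\otimes\sR^*,\wedge^2T^*M)$, which is zero by Lemma \ref{l.vanish}.
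\end{proof}

\subsection{Proof of Theorem \ref{t.local}}\label{ss.proof}

Since $C_0$ is simply connected, we can shrink $M$ so that $\BD$ has trivial monodromy. Every $r\in H^0(M,\sR)$ is parallel, because $\BD r\in\Hom(\sR^*,T^*M)=0$ by Lemma \ref{l.vanish}. In particular $Dr=0$, that is, $r=j^1(\ev r)$. Conversely, the 1-jet of a global section of $\sU$ lies in $\sR$ by Definition \ref{d.R}. So if we put
$$V=H^0(M,\sU)^*,$$
then $j^1:V^*\otimes\sO_M\to\sR$ is an isomorphism. Thus $\dim V=2m+n$, and the dual of \eqref{e.seq} reads
$$0\to\sU^*\to V\otimes\sO_M\to\sF\to0.$$
We write $v\mapsto\bar v$ for the quotient map. Define $h:M\to\Gr(m,V)$ by $h(x)=\sU_x^*$.

\medskip\noindent\emph{The derivative of $h$.}
Regard a local section $w$ of $\sU^*$ near $x$ as a $V$-valued function. Given $\phi\in\sF_x^*$, let $s\in V^*$ be the section with $j^1_xs=\phi$. Then $s(x)=0$, and for $f\in\sF_x$ we have
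$$\langle s,\partial_{f^2}w\rangle=\partial_{f^2}\big(w(s)\big)=\phi(f)\,w(\pi f).$$
As $\phi$ is arbitrary, this means
\begin{equation}\label{e.dh}
\overline{\partial_{f^2}w}=w(\pi f)\,f.
\end{equation}
Thus ${\rm d}h:TM\to\sU\otimes\sF$ is equal to $\theta$, and $h$ is an immersion.

\medskip\noindent\emph{The form $\omega$.}
For $v\in V$, the global section $\pi\bar v$ of $\sU$ is an element of $V^*$. Define a bilinear form on $V$ by $\omega(v,v')=\langle\pi\bar v,v'\rangle$. Then
\begin{equation}\label{e.omega}
\omega(v,w)=w(\pi\bar v(x))\quad\text{for } v\in V,\ w\in\sU_x^*.
\end{equation}
In particular, $\omega$ vanishes on $\sU_x^*\times\sU^*_x$, and so does its symmetric part $\sigma$. For $0\ne w\in\sU_x^*$, we may therefore view $\sigma(w,\cdot)$ as a linear form on $\sF_x$. Extend $w$ to a local section of $\sU^*$ and differentiate $\sigma(w,w)=0$. By \eqref{e.dh},
$$w(\pi f)\,\sigma(w,f)=0\quad\text{for all } f\in\sF_x.$$
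The first factor is a nonzero linear form in $f$, so $\sigma(w,\cdot)=0$. The subspaces $\sU^*_x$ span $V$, since an element of $V^*$ annihilating all of them is the zero section of $\sU$. Hence $\sigma=0$, and $\omega$ is alternating.

\medskip\noindent\emph{The image of $h$.}
By \eqref{e.omega}, the subspace $E=h(x)$ is isotropic and $\pi_E=\pi$ is surjective. So $h$ maps $M$ into $Y^o$. By Lemma \ref{l.Y} (2), it is a local biholomorphism, and its derivative carries $Z_x^o$ to $Z^o$. The Pl\"ucker line bundle pulls back to $\det\sU$, which has degree $1$ on $C_0$. Hence $h$ maps $C_0$ isomorphically onto a line, and this line is general by Lemma \ref{l.Y} (3). Finally, a local biholomorphism that is injective on a compact set is injective on a neighborhood of that set. \qed

\section{Proof of Theorems \ref{t.main} and \ref{t.recog}}\label{s.proof}

Recall that a \emph{family of minimal rational curves} is an irreducible component $\sK$ of the space of rational curves on $X$ whose members through a general point form a nonempty projective scheme.

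We first set aside the degenerate values of the parameters of $S$. The odd-symplectic Grassmannian of $m$-planes in dimension $2m-1$ is the symplectic Grassmannian of $(m-1)$-planes in dimension $2m-2$. So we may assume that $S$ parametrizes $m$-planes in dimension $2m+n$ with $n\ge0$. If $m=1$, then $S$ is a projective space and $\sC_x=\BP T_xX$. This case lies outside the range $m\geq 2$, $n\geq 1$ treated in \cite{HL}. It is the main theorem of \cite{CMS}: if the members of $\sK$ through a general point cover $X$, then $X$ is a projective space and $\sK$ is its family of lines. From now on $m\ge2$. By Lemma \ref{l.Y} (2), our hypothesis is that $\sC_x\subset\BP T_xX$ is equivalent to $Z\subset\BP W$ for general $x$.

By bend-and-break, the normalization of a general member of $\sK$ is a standard map, with $p=\dim\sC_x$ (\cite{Ko}, IV.2.9; \cite{Hw}, Section 1). Let $\sK'\subset\sK$ be the Zariski open set of such members, with universal $\BP^1$-bundle $\rho:\sI\to\sK'$ and evaluation map $\mu:\sI\to X$. The morphism $\mu$ is smooth by (D1). By (D2), the tangent map $\tau:\sI\to\BP TX$ immerses each fiber $\mu^{-1}(x)$ in $\BP T_xX$. For general $x$, the closure of the image is $\sC_x$.

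\begin{proposition}\label{p.extend}
There is a Zariski open set $X'\subset X$ with a $Z$-structure such that a general member of $\sK$ lies in $X'$ and is adapted.
\end{proposition}

\begin{proof}
For $y\in\sI$ and $x=\mu(y)$, let $j(y)$ be the $k$-jet of the image under $\tau$ of the germ of $\mu^{-1}(x)$ at $y$. It depends algebraically on $y$. Let $\sI^o$ be the set of $y$ for which $j(y)$ is a $Z$-jet, under any linear identification $T_xX\cong W$. This set is Zariski locally closed, and by hypothesis it is dense in a general fiber of $\mu$. So it is Zariski open and dense.

Consider a fiber $\gamma:\BP^1\to X$ of $\rho$, and choose an isomorphism $\gamma^*TX\cong\bigoplus_iW_i\otimes\sO(i)$. By (D2), a local generator of $\sO(1)$ turns $j$ into a holomorphic map to ${\bf J}$. A change of generator acts through $\lambda$. By \eqref{e.weight}, the quadratic term of $j$ is then a holomorphic function on all of $\BP^1$, hence constant. Proposition \ref{p.rigid} now shows that the open set $\sI^o\cap\BP^1$ is also closed. Therefore $\sI^o=\rho^{-1}(\sK^o)$ for a dense Zariski open set $\sK^o\subset\sK'$.

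By Definition \ref{d.jet}, each $y\in\sI^o$ determines a copy $Z_y\subset\BP T_{\mu(y)}X$ of $Z$, depending holomorphically on $y$, with $\tau(y)\in Z_y^o$. For general $x$ we have $Z_y=\sC_x$ on a dense subset of $\sI^o\cap\mu^{-1}(x)$, and so on all of it. Local sections of the submersion $\mu|_{\sI^o}$ thus give local $Z$-structures that agree at general points. They glue to a $Z$-structure on the Zariski open set $X'=\mu(\sI^o)$. Every member of $\sK^o$ lies in $X'$ and has its tangent directions in the sets $Z_x^o$, and its small deformations are again in $\sK^o$.

It remains to see that a general member is embedded. Otherwise the variety of triples $(\gamma,a,b)$ with $a\ne b$ and $\gamma(a)=\gamma(b)$ dominates the space of parametrized members of $\sK^o$. By generic smoothness, there is a triple at which every $\xi\in H^0(\gamma^*TX)$ satisfies
$$\xi(a)-\xi(b)\in\C\gamma'(a)+\C\gamma'(b).$$
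Taking the sections with $\xi(b)=0$ gives $T^+_a\subset\C\gamma'(a)+\C\gamma'(b)$. This forces $p=1$, so that $Z_{\gamma(a)}$ is a smooth conic. Its tangent line at $[\gamma'(a)]$ then meets it at a second point $[\gamma'(b)]$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Apply Theorem \ref{t.local} to a general member of $\sK$ in the manifold $X'$ of Proposition \ref{p.extend}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.recog}]
Let $X''\subset X'$ be the Zariski open set swept out by the embedded members of $\sK^o$. It contains a complete curve and $X$ has Picard number $1$, so $X\setminus X''$ has codimension at least $2$. Fano manifolds are simply connected (see \cite{De}, Chapters 4 and 5), hence so is $X''$.

Near each $x\in X''$, Subsection \ref{ss.proof} constructs a triple $(V,\omega,h)$. Up to isomorphism, its germ at $x$ does not depend on the curve used. Indeed, any two lifts $\sP$ are isomorphic near $x$. The bundle $\sR$ and the connection $\BD$ are characterized locally by \eqref{e.R} and Proposition \ref{p.flat}. The space $V^*$ consists of the germs of parallel sections, and $h$ and $\omega$ are given by local formulas. So the vector fields $h^*\spo(V)$ form a local system on $X''$. It is constant, and its sections extend to $X$ by Hartogs' theorem.

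Fix one triple $(V,\omega,h)$ at a point $x$. As $X$ is compact, these vector fields integrate to an action of the universal cover of $\Sp_\omega(V)$ on $X$. They span the tangent space at every point of $X''$. The Zariski open set $O\supset X''$ where they do so is a single orbit, and it is simply connected. The isotropy groups of $x\in O$ and $h(x)\in Y^o$ have the same Lie algebra. Both are connected, since $O$ and $Y^o$ are simply connected. So they coincide, and $O$ is biholomorphic to $Y^o$.

By Lemma \ref{l.normal}, $Y$ is normal and $Y\setminus Y^o$ has codimension at least $2$. Extending sections, we obtain an isomorphism of graded rings
$$\bigoplus_{\ell\ge0}H^0(X,K_X^{-\ell})\cong\bigoplus_{\ell\ge0}H^0(Y,K_Y^{-\ell}).$$
Both anticanonical bundles are ample, so $X\cong Y$. Then $Y$ is nonsingular, and $\dim\Null\le1$ by Lemma \ref{l.normal}. A vector space of dimension $2m+n$ has only one such form up to isomorphism. Therefore $Y\cong S$.
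\end{proof}

\end{document}
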